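\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\dd{\mathrm d}
\def\db{\bar{\mathrm d}}
\def\ii{\mathrm i}
\def\ee{\mathrm e}
\def\G{\Gamma}
\def\L{\Lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{assumptions}[thm]{ASSUMPTIONS}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\begin{document}

\title[Entanglement entropy of interacting fermions]{Entanglement entropy of ground states of interacting fermions with a Fermi surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entanglement entropy, enhanced area law, Fermi liquid, Widom formula}

\begin{abstract}
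We give sufficient conditions for a logarithmic violation of the area law by interacting fermions in any dimension $d$. If the momentum distribution of a translation-invariant state jumps across a surface, then the entropy of a region of size $L$ is at least of the order $L^{d-1}\ln(L)$. Suppose in addition that the state is a clustering ground state of a finite-range lattice Hamiltonian, and that the jump equals the weight of the one-particle spectral measure at zero energy, as in a Landau Fermi liquid. Then the lower bound holds with the full Widom coefficient of the ideal Fermi gas, however small the quasi-particle weight may be. This coefficient is optimal. The proofs do not use perturbation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

In the ground state of the ideal Fermi gas, the entanglement entropy (EE) of a region of size $L$ grows like $L^{d-1}\ln(L)$. This was discovered by Wolf \cite{Wolf} and by Gioev and Klich \cite{GK}, who related the coefficient to a conjecture of Widom. Sobolev proved the conjecture \cite{Sob13,Sob15}, and the formula for the EE was established in \cite{LSS}. The enhanced area law has since been extended to various Schr\"odinger operators \cite{PfSob,MS,MZ}. Strong localization, in contrast, leads to a strict area law; see the survey \cite{PaSh}.

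Pfeiffer and Spitzer \cite{PS} recently showed that the Landau Hamiltonian on the half-plane obeys a strict area law although its spectrum is purely absolutely continuous. They ask which properties of a spectral measure do force the logarithm. Their question, like all the results just mentioned, concerns independent particles. The EE is then a trace of a function of the localized Fermi projection.

In this paper we study the question for \emph{interacting} fermions. Swingle \cite{Swingle} and Ding, Seidel and Yang \cite{DSY} have argued that the Widom formula should hold in every Landau Fermi liquid, with a coefficient that depends on the Fermi surface but not on the quasi-particle weight $Z$. We are not aware of a proof that the Fermi-liquid property implies any violation of the area law. The difficulty is that the state is no longer determined by its two-point function. Replacing it by the quasi-free state with the same two-point function only gives an \emph{upper} bound on the entropy, and for $Z<1$ that bound is of the order of the volume.

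We prove the lower bound in this prediction. The relevant spectral measure is the one which describes adding or removing a single particle of given momentum. An atom of this measure which crosses the Fermi energy along a surface produces at least the EE of an ideal gas with that Fermi surface. On the way we obtain an entropy inequality for arbitrary even fermionic states, which shows that a jump of the momentum distribution alone already rules out a strict area law. We do not prove upper bounds; see Section \ref{sec:discussion}.

\medskip
\textbf{Notation:} The letter $C$ stands for constants independent of $L$, not always the same. We put $\ell_L\coloneqq L^{d-1}\ln(L)$ and $h(t)\coloneqq-t\ln(t)-(1-t)\ln(1-t)$. Let $\T^d\coloneqq(\R/2\pi\Z)^d$, $\db k\coloneqq(2\pi)^{-d}\dd k$, and $\hat f(k)\coloneqq\sum_xf(x)\ee^{-\ii kx}$. A bounded function on $\T^d$ is identified with its Fourier multiplier on $\ell^2(\Z^d)$. Thus $1_Y$ acts on the momentum if $Y\subset\T^d$, while $1_X$ acts on the position if $X\subset\Z^d$. We write $\|\cdot\|_2$ for the norms of $\ell^2(\Z^d)$ and $\mathsf L^2(\T^d,\db k)$, and for the Hilbert--Schmidt norm.

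\section{Introduction}

Let $\mathfrak A$ be the algebra of canonical anticommutation relations (CAR) generated by annihilation operators $c_x$, $x\in\Z^d$. An element is \emph{local} if it involves finitely many sites. It is \emph{even} or \emph{odd} according to its behaviour under $c_x\mapsto-c_x$, and a state is even if it vanishes on odd elements. We denote the translate of $a\in\mathfrak A$ by $a_x$, and for finitely supported $f$ we put $a(f)\coloneqq\sum_x\overline{f(x)}\,a_x$.

Let $\om$ be a state on $\mathfrak A$ which is invariant under translations and under the gauge transformations $c_x\mapsto\ee^{\ii\theta}c_x$. Its \emph{momentum distribution} $n:\T^d\to[0,1]$ is defined by
\[
\om(c_0^*c_x)=\int_{\T^d}\db k\,\ee^{\ii kx}\,n(k)\,.
\]
On a finite set $X\subset\Z^d$ the state is given by a density matrix $\rho_X$, with entropy
\[
S_\om(X)\coloneqq-\tr\rho_X\ln(\rho_X)\,.
\]
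For pure $\om$ this is the EE of $X$.

A \emph{region} in $\R^d$ is a finite union of bounded Lipschitz domains with disjoint closures and piecewise $\mathsf C^3$-smooth boundaries (intervals if $d=1$). We fix a region $\L$ and put $\L_L\coloneqq L\L\cap\Z^d$. We also fix a \emph{Fermi sea}, that is, an open set $\G\subset\T^d$ lying on one side of its non-empty $\mathsf C^\infty$-smooth boundary $\Sigma$. For a hypersurface $\Sigma'$ in momentum space and a function $w$ on it, let
\begin{equation}
\mathsf J(\Sigma';w)\coloneqq(2\pi)^{1-d}\int_{\partial\L}\dd\sigma(x)\int_{\Sigma'}\dd\sigma(k)\,w(k)\,|\nu(x)\cdot\nu(k)|\,,\qquad\mathsf J(\Sigma')\coloneqq\mathsf J(\Sigma';1)\,.
\end{equation}
Here $\nu$ denotes unit normals and $\sigma$ the surface measure (the counting measure if $d=1$). The Widom coefficient of the ideal gas \cite{LSS} is $\frac1{12}\mathsf J(\Sigma)$.

Next, let $H=\sum_xv_x$, where $v$ is local, self-adjoint and gauge invariant. The chemical potential is included in $v$. Let $\alpha_t$ be the dynamics generated by $H$, and $\alpha^r_t$ the one generated by the terms of $H$ supported in $[-r,r]^d$. The Lieb--Robinson bound for fermions \cite{NSY} gives
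\begin{equation}\label{LR}
\|\alpha_t(c_0)-\alpha_t^r(c_0)\|\le C\exp(C|t|-r)\,.
\end{equation}
The state $\om$ is a \emph{ground state} if it is $\alpha_t$-invariant and the generator of $\alpha_t$ in its GNS representation is non-negative. In this case we define the \emph{one-particle spectral measure} $\mathsf A_k$, $k\in\T^d$, by
\begin{equation}\label{spectral}
\int_\R\mathsf A_k(\dd E)\,\ee^{-\ii tE}=\sum_{x\in\Z^d}\ee^{-\ii kx}\,\om\big(\{\alpha_t(c_x),c_0^*\}\big)\,.
\end{equation}
By \eqref{LR}, the right-hand side is continuous in $(k,t)$. It is positive definite in $t$, because $\om(\{\alpha_t(c(f)),c(f)^*\})$ is so for every $f$. Hence $\mathsf A_k$ is a probability measure which depends weakly continuously on $k$. For independent particles with dispersion relation $\eps(k)$ it is the unit mass at $\eps(k)$.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item[(A1)] After a change on a nullset, $n$ has at every $k\in\Sigma$ a limit $n^{\rm in}(k)$ from $\G$ and a limit $n^{\rm out}(k)$ from $\T^d\setminus\overline\G$. We put $Z\coloneqq n^{\rm in}-n^{\rm out}$.
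\item[(A2)] The state $\om$ is a ground state of $H$, and $\mathsf A_k(\{0\})=Z(k)>0$ for all $k\in\Sigma$.
\item[(A3)] For every even local $O$ with $\om(O)=0$ we have $\sum_x|\om(O^*O_x)|^2<\infty$.
\end{enumerate}
\end{assumptions}

By compactness, the limits in (A1) are continuous on $\Sigma$ and are attained uniformly. We can now state the main theorem.

\begin{thm}\label{main}
Let $d\ge1$ and let $\om$ be a translation- and gauge-invariant state.
\begin{enumerate}
\item[(a)] If {\rm(A1)} holds, then
\begin{equation}\label{main a}
\liminf_{L\to\infty}\frac{S_\om(\L_L)}{L^{d-1}\ln(L)}\ge\frac1{2\pi^2}\,\mathsf J(\Sigma;Z^2)\,.
\end{equation}
\item[(b)] If {\rm(A1)}, {\rm(A2)} and {\rm(A3)} hold, then
\begin{equation}\label{main b}
\liminf_{L\to\infty}\frac{S_\om(\L_L)}{L^{d-1}\ln(L)}\ge\frac1{12}\,\mathsf J(\Sigma)\,.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remarks}\leavevmode
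\begin{enumerate}
\item[(i)] Part (a) involves no Hamiltonian, and its right-hand side is positive unless $Z$ vanishes identically. It holds with the same proof for fermions of finite density in $\R^d$, with bounded $\G$. For weakly interacting fermions in the plane with an asymmetric Fermi curve, the jump was proved by Feldman, Kn\"orrer and Trubowitz \cite{FKT} at the level of Green's functions.
\item[(ii)] The identity in (A2) is Migdal's relation \cite{Migdal} between the jump and the residue of the quasi-particle pole. We take it as the definition of a Fermi liquid. The inequality $|Z(k)|\le\mathsf A_k(\{0\})$ holds in every ground state with (A1), by the proof of Lemma \ref{filter}. So (A2) says that the whole atom moves to negative energies inside $\G$ and to positive energies outside. Nothing is required of the Fermi velocity or of the strength of the interaction.
\item[(iii)] Assumption (A3) excludes long-range order. A density wave, for instance, would copy the jump to translates of $\Sigma$ without adding new excitations.
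\item[(iv)] For $d\ge2$, equality in \eqref{main b} occurs for every constant value $Z\in(0,1]$; see Section \ref{sec:discussion}.
\item[(v)] We omit spin to keep the notation light. For several separately conserved species, each satisfying the assumptions, the right-hand sides add up. In Section \ref{sec:quasi} one then uses an auxiliary species for each of them. The anticommutators between different species have mean zero and join the remainder \eqref{remainder}.
\end{enumerate}
\end{remarks}

The proof is organized as follows. In Section \ref{sec:inequality} we show that every even state with one-particle density matrix $\gamma$ satisfies
\[
S_\om(X)\ge2\,\|1_X\gamma1_{X^{\rm c}}\|_2^2\,.
\]
Together with the estimates on the ideal gas in Section \ref{sec:ideal}, this gives part (a). In Section \ref{sec:full} we show that a jump of size close to $1$ gives nearly the Widom coefficient. Section \ref{sec:quasi} reduces part (b) to that case. We filter the incoherent part out of $c_0$, which yields a local quasi-particle operator that does not satisfy the CAR. We then transfer the quasi-particles near $\Sigma$ to an empty auxiliary band of genuine fermions. This band acquires a jump close to $1$, while the entropy changes by only $O(L^{d-1})$.

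\section{An entropy inequality for even states}\label{sec:inequality}

In this section we consider the CAR algebra over a separable Hilbert space $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2$. The one-particle density matrix $\gamma$ of a state is defined by $\om(c(f)^*c(g))=\langle g,\gamma f\rangle$, and $\gamma_{ij}$ are its blocks. If $\tr\gamma_{11}<\infty$, then the restriction of $\om$ to the algebra over $\mathfrak h_1$ is given by a density matrix on Fock space \cite[Section 5.2.3]{BR}. We call its entropy $S(\mathfrak h_1)$.

\begin{thm}\label{inequality}
Let $\om$ be an even state with $\tr\gamma_{11}<\infty$, and let $s_j$ be the singular values of $\gamma_{12}$. Then
\begin{equation}
S(\mathfrak h_1)\ge\sum_j\big[\ln(2)-h(\tfrac12+s_j)\big]\ge2\,\|\gamma_{12}\|_2^2\,.
\end{equation}
\end{thm}

For general quantum systems the mutual information controls a single correlation function \cite{WVHC}. The point here is that for fermions the contributions of all modes add up. This is due to the next lemma, whose proof uses the two-copy operators of Bravyi \cite{Bravyi05}.

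\begin{lemma}\label{Majorana}
Let $\xi_1,\ldots,\xi_N$ be odd, mutually anticommuting, self-adjoint unitaries on a Fock space, and let $\phi$ be a unit vector of definite parity. Let $t_1,\ldots,t_N\ge0$. For $I\subset\{1,\ldots,N\}$ let $\xi_I$ and $t_I$ be the ordered products over $I$. Then
\[
\sum_It_I\,|\langle\phi,\xi_I\phi\rangle|^2\le\prod_{\mu=1}^N(1+t_\mu^2)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
On the ordinary tensor square of the Fock space, the operators $\xi_\mu\otimes\xi_\mu$ are commuting self-adjoint unitaries. Therefore
\[
V\coloneqq\prod_\mu(1+\ii t_\mu\,\xi_\mu\otimes\xi_\mu)=\sum_I\ii^{|I|}t_I\,\xi_I\otimes\xi_I
\]
has norm $\prod_\mu(1+t_\mu^2)^{1/2}$. If $|I|$ is odd, then $\langle\phi,\xi_I\phi\rangle=0$. If $|I|$ is even, then $\xi_I^*=\ii^{|I|}\xi_I$, so that $\ii^{|I|}\langle\phi,\xi_I\phi\rangle^2=|\langle\phi,\xi_I\phi\rangle|^2$. Hence the sum in the lemma equals $\langle\phi\otimes\phi,V\phi\otimes\phi\rangle$.
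\end{proof}

We also need purifications. An even density matrix has an eigenbasis $(\phi_i)$ of vectors of definite parity. If $r_i$ are its eigenvalues, then $\sum_i\sqrt{r_i}\,\phi_i\otimes\phi_i$ is a vector of even parity in the Fock space of the doubled one-particle space, and it extends the state.

\begin{proof}[Proof of Theorem \ref{inequality}]
Since $0\le\gamma\le1$, we have $\gamma_{12}\gamma_{21}\le\gamma_{11}-\gamma_{11}^2$. Thus $\gamma_{12}$ is Hilbert--Schmidt and $s_j\le\frac12$. Take $m$ of the non-zero singular values. Choose orthonormal $f_j\in\mathfrak h_1$ and $g_j\in\mathfrak h_2$ such that $a_j\coloneqq c(f_j)$ and $b_j\coloneqq c(g_j)$ satisfy $\om(a_j^*b_j)=s_j$. Put
\[
\xi_{2j-1}\coloneqq a_j+a_j^*\,,\quad\xi_{2j}\coloneqq\ii(a_j-a_j^*)\,,\quad\zeta_{2j-1}\coloneqq-\ii(b_j-b_j^*)\,,\quad\zeta_{2j}\coloneqq b_j+b_j^*\,.
\]
For $\kappa_j\ge0$ and $\lambda_{2j-1}=\lambda_{2j}\coloneqq\kappa_j/2$, let
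\[
Q\coloneqq\sum_{j=1}^m\kappa_j(a_j^*b_j+b_j^*a_j)=\sum_{\mu=1}^{2m}\lambda_\mu\,\ii\xi_\mu\zeta_\mu\,.
\]

We purify the restriction of $\om$ to $\mathfrak h_1\oplus\operatorname{span}\{g_j\}$. We write the resulting vector in Schmidt form, $\Psi=\sum_i\sqrt{r_i}\,\phi_i\otimes\phi_i'$, with respect to $\mathfrak h_1$ and its complement. As $\Psi$ has definite parity, all $\phi_i$ and $\phi_i'$ can be chosen with definite parity.

Following Vedral and Plenio \cite{VP}, we compare $\Psi$ with the mixture $\varrho$ of the states $\phi_i\otimes\phi_i'$ with weights $r_i$. The relative entropy of $\Psi$ with respect to $\varrho$ is $-\langle\Psi,\ln(\varrho)\Psi\rangle=S(\mathfrak h_1)$. Relative entropy does not increase under a measurement of $Q$. So the classical Gibbs variational principle gives
\begin{equation}\label{Gibbs}
S(\mathfrak h_1)\ge\om(Q)-\ln\big(\tr\varrho\,\ee^Q\big)\,.
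\end{equation}

The operators $\ii\xi_\mu\zeta_\mu$ are commuting self-adjoint unitaries. With $t_\mu\coloneqq\tanh(\lambda_\mu)$ we therefore have $\ee^Q=\prod_\mu\cosh(\lambda_\mu)(1+t_\mu\,\ii\xi_\mu\zeta_\mu)$. We expand the product and apply the Cauchy--Schwarz inequality and Lemma \ref{Majorana}:
\begin{align*}
\langle\phi_i\otimes\phi_i',\ee^Q\phi_i\otimes\phi_i'\rangle&\le\prod_\mu\cosh(\lambda_\mu)\sum_It_I\,|\langle\phi_i,\xi_I\phi_i\rangle|\,|\langle\phi_i',\zeta_I\phi_i'\rangle|\\
&\le\prod_\mu\cosh(\lambda_\mu)(1+t_\mu^2)^{1/2}=\prod_{j=1}^m\cosh(\kappa_j)\,.
\end{align*}
Now \eqref{Gibbs} yields $S(\mathfrak h_1)\ge\sum_{j\le m}[2\kappa_js_j-\ln\cosh(\kappa_j)]$. The supremum of the bracket over $\kappa_j$ is $\ln(2)-h(\frac12+s_j)$. It is at least $2s_j^2$, because $\ln\cosh(\kappa)\le\kappa^2/2$. Since $m$ was arbitrary, the theorem follows.
\end{proof}

\section{Estimates on the ideal Fermi gas}\label{sec:ideal}

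We rely on the Widom formula in the continuum. It is due to Landau and Widom \cite{LW} for $d=1$ and to Sobolev \cite{Sob13,Sob15} for $d\ge2$; see also \cite{LSS}. If $Y\subset\R^d$ is a region in momentum space and $f$ is a polynomial with $f(0)=f(1)=0$, then on $\mathsf L^2(\R^d)$
\begin{equation}\label{Widom}
\tr f(1_{L\L}1_Y1_{L\L})=\mathsf I(f)\,\mathsf J(\partial Y)\,\ell_L+o(\ell_L)\,,\qquad\mathsf I(f)\coloneqq\frac1{4\pi^2}\int_0^1\dd t\,\frac{f(t)}{t(1-t)}\,.
\end{equation}
By the Weierstrass theorem this extends to all $f$ for which $f(t)/(t(1-t))$ is continuous on $[0,1]$. We have $\mathsf I(h)=\frac1{12}$.

To transfer \eqref{Widom} to the lattice, we define for measurable $Y\subset\T^d$
\[
M_Y\coloneqq1_{\L_L}1_Y1_{\L_L}\,,\qquad T_Y\coloneqq1_Y1_{\L_L}1_{Y^{\rm c}}\,,\qquad\Phi_L(q)\coloneqq\sum_{x\in\L_L}\ee^{-\ii qx}\,.
\]
In momentum space, $1_{\L_L}$ has the kernel $\Phi_L(k-k')$. The squares of the non-zero singular values of $T_Y$ are the numbers $p(1-p)$, where $p$ runs through the eigenvalues of $M_Y$ in $(0,1)$. At most $CL^{d-1}$ lattice edges leave $\L_L$. With $|q|$ the distance to $0$ in $\T^d$, Plancherel's identity thus gives
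\begin{equation}\label{edges}
\int_{\T^d}\db q\,|q|^2\,|\Phi_L(q)|^2\le CL^{d-1}\,.
\end{equation}

\begin{lemma}\label{small}
Let $Y$ be a region whose closure lies in a translate $B$ of $(-\pi,\pi)^d$. Let $f(t)=F(t(1-t))$ with $F\in\mathsf C^1([0,\frac14])$ and $F(0)=0$. Then
\[
\tr f(M_Y)=\mathsf I(f)\,\mathsf J(\partial Y)\,\ell_L+o(\ell_L)\,.
\]
\end{lemma}

\begin{proof}
We identify $\T^d$ with $B$ and regard $T_Y$ as an operator on $\mathsf L^2(\R^d)$. Its continuum analogue is $T'\coloneqq1_Y1_{L\L}1_{\R^d\setminus Y}$, in which $\Phi_L$ is replaced by the Fourier transform $\Phi_L'$ of $1_{L\L}$. We claim that
\begin{equation}\label{HS close}
\|T_Y-T'\|_2^2\le CL^{d-1}\,.
\end{equation}

Let $\delta\coloneqq\operatorname{dist}(Y,\partial B)$. If $k\in Y$, $k'\in B$ and $|k-k'|\ge\delta$, then the distance of these points in $\T^d$ is also at least $\delta$. By \eqref{edges}, such pairs contribute $O(L^{d-1})$ to $\|T_Y\|_2^2$. The same is true for $T'$, since
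\[
\int_{|q|\ge\delta}\db q\,|\Phi_L'(q)|^2\le C\int_{|y|\le1}\dd y\,\big|L\L\,\triangle\,(L\L+y)\big|\le CL^{d-1}\,.
\]
For $|q|<\delta$ we use the set $\L_L+[-\frac12,\frac12]^d$. It differs from $L\L$ by a set of volume $O(L^{d-1})$, and its indicator function has the Fourier transform $\Phi_L(q)(1+O(|q|))$. Together with \eqref{edges} this gives $\int_{|q|<\delta}\db q\,|\Phi_L-\Phi_L'|^2\le CL^{d-1}$, and \eqref{HS close} follows.

By Mirsky's inequality, the ordered singular values satisfy $\sum_j(s_j-s_j')^2\le\|T_Y-T'\|_2^2$. As $\|T'\|_2^2=O(\ell_L)$ by \eqref{Widom}, we get
\[
\sum_j\big|F(s_j^2)-F(s_j'^2)\big|\le C\big(\|T_Y\|_2+\|T'\|_2\big)\|T_Y-T'\|_2=o(\ell_L)\,.
\]
The lemma now follows from \eqref{Widom}.
\end{proof}

The Fermi sea may wind around the torus, so we cut it into pieces. An open axis-parallel cube $U$ is in \emph{general position} if $\Sigma$ is transversal to its faces of all dimensions. By Sard's theorem, almost every translate of a given cube has this property. If such a cube has side length less than $2\pi$, then Lemma \ref{small} applies to $U$, $U\cap\G$ and $U\setminus\overline\G$. The contributions of $\partial U$ cancel in the following combination:
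\begin{equation}\label{local}
\tr f(M_{U\cap\G})+\tr f(M_{U\setminus\G})-\tr f(M_U)=2\,\mathsf I(f)\,\mathsf J(\Sigma\cap U)\,\ell_L+o(\ell_L)\,.
\end{equation}

\begin{prop}\label{ideal}
Let $p_j$ be the eigenvalues of $M_\G$ in $(0,1)$, and let $v_j\coloneqq p_j(1-p_j)$. Then $\sum_jv_j=O(\ell_L)$ and
\begin{equation}\label{ideal lower}
\lim_{\tau\downarrow0}\,\liminf_{L\to\infty}\frac1{\ell_L}\sum_{j:\,v_j>\tau}h(p_j)\ge\frac1{12}\,\mathsf J(\Sigma)\,.
\end{equation}
\end{prop}

\begin{proof}
For $\delta\in(0,\frac12)$ let $f_\delta(t)\coloneqq h(\delta+(1-2\delta)t)-h(\delta)$. This is the mutual information of a binary symmetric channel with input entropy $h(t)$. Hence $0\le f_\delta\le h$, and $\mathsf I(f_\delta)\to\frac1{12}$ as $\delta\downarrow0$. Being smooth and symmetric about $\frac12$, the function $f_\delta$ is admissible in Lemma \ref{small}. The quotient $f_\delta(t)/(t(1-t))$ is continuous and positive on $[0,1]$. At both endpoints it equals $f_\delta'(0)$, which tends to infinity as $\delta\downarrow0$.

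Put $s(Y)\coloneqq\tr f_\delta(M_Y)$. Then $s(Y^{\rm c})=s(Y)$ and $s(\T^d)=0$. The derivative $f_\delta'$ is operator monotone decreasing. For $M'\ge0$ the increment
\[
\tr f_\delta(M+M')-\tr f_\delta(M)=\int_0^1\dd u\,\tr f_\delta'(M+uM')M'
\]
therefore decreases in $M$, as long as $0\le M\le1-M'$. This shows that
\begin{equation}\label{submodular}
s(Y\cap Y')+s(Y\cup Y')\le s(Y)+s(Y')\,.
\end{equation}

We tile $\T^d$ by $2^d$ cubes $U_i$ in general position. Then $s(\G)\le\sum_is(U_i\cap\G)$, so Lemma \ref{small} gives $\limsup_Ls(\G)/\ell_L\le C$ with $C$ independent of $\delta$. This proves $\sum_jv_j=O(\ell_L)$. It also shows that
\begin{equation}\label{tails}
\lim_{\tau\downarrow0}\,\limsup_{L\to\infty}\frac1{\ell_L}\sum_{j:\,v_j\le\tau}v_j=0\,,
\end{equation}
because the left-hand side is at most $C/f_\delta'(0)$ for every $\delta$.

Next we apply \eqref{submodular} to the pairs $(\G,U)$ and $(\G\cup U,\G^{\rm c})$ and add the results:
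\[
2s(\G)\ge s(U\cap\G)+s(U\setminus\G)-s(U)\,.
\]
We use \eqref{local} and let $U$ increase, through cubes in general position, to a cube of side length $2\pi$ in general position. This gives $\liminf_Ls(\G)/\ell_L\ge\mathsf I(f_\delta)\mathsf J(\Sigma)$. By \eqref{tails}, the eigenvalues with $v_j\le\tau$ do not contribute to this bound as $\tau\downarrow0$. For the others we use $f_\delta\le h$. Finally we let $\delta\downarrow0$.
\end{proof}

\section{States with an almost full jump}\label{sec:full}

From now on we also use a second species of lattice fermions $b_x$, $x\in\Z^d$, which anticommute with the $c_x$ and $c_x^*$. Let $\tilde{\mathfrak A}$ be the CAR algebra of both species. For a state on $\tilde{\mathfrak A}$, the entropy of $X$ refers to both species on $X$.

\begin{prop}\label{almost full}
There is a function $\vartheta$, depending only on $\L$ and $\G$, with $\vartheta(\eta)\to0$ as $\eta\downarrow0$, such that the following holds. Let $\om'$ be an even, translation-invariant state on $\tilde{\mathfrak A}$, and let $n'$ be the momentum distribution of the species $b$. If $|n'-1_\G|\le\eta$ almost everywhere in some neighbourhood of $\Sigma$, then
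\[
\liminf_{L\to\infty}\frac{S_{\om'}(\L_L)}{\ell_L}\ge\frac1{12}\,\mathsf J(\Sigma)-\vartheta(\eta)\,.
\]
\end{prop}

\begin{proof}
We test $\om'$ on the entangled pairs of modes of the ideal gas. Let $u_j\in\operatorname{ran}1_\G$ be orthonormal eigenvectors of $1_\G1_{\L_L}1_\G$ for the eigenvalues $p_j$ of Proposition \ref{ideal}. Put
\[
f_j\coloneqq\frac{1_{\L_L}u_j}{\sqrt{p_j}}\,,\qquad g_j\coloneqq\frac{(1-1_{\L_L})u_j}{\sqrt{1-p_j}}\,,\qquad w_j\coloneqq\sqrt{1-p_j}\,f_j-\sqrt{p_j}\,g_j\,.
\]
The $f_j$ and $g_j$ together form an orthonormal system. The pair $u_j,w_j$ is an orthonormal basis of the plane spanned by $f_j$ and $g_j$, and $T_\G=\sum_j\sqrt{v_j}\,|u_j\rangle\langle w_j|$.

Let $\eps_j\coloneqq\langle u_j,(1-n')u_j\rangle+\langle w_j,n'w_j\rangle$. Two nearby points $k\in\G$ and $k'\notin\G$ are both close to $\Sigma$. Using \eqref{edges} for the remaining pairs, we find
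\begin{equation}\label{defect}
\sum_jv_j\eps_j=\int_\G\db k\int_{\G^{\rm c}}\db k'\,\big(1-n'(k)+n'(k')\big)\,|\Phi_L(k-k')|^2\le2\eta\sum_jv_j+O(L^{d-1})\,.
\end{equation}

We regard all these vectors as modes of the species $b$, and write $S(\cdot)$ for the entropy of $\om'$ on a finite family of modes. This entropy is strongly subadditive \cite[Section 10]{AM}. Fix $\tau>0$, and let $\mathfrak f$ and $\mathfrak g$ consist of the $f_j$ and of the $g_j$ with $v_j>\tau$. Let $\mathfrak f'$ complete $\mathfrak f$ to an orthonormal basis of the modes of both species on $\L_L$.

We purify the state on $\mathfrak f\mathfrak f'\mathfrak g$ by further modes $\mathfrak r$. Complementary families have equal entropy in an even pure state. Hence
\[
S(\mathfrak f\mathfrak f')+S(\mathfrak f\mathfrak g)=S(\mathfrak f\mathfrak f')+S(\mathfrak f'\mathfrak r)\ge S(\mathfrak f')+S(\mathfrak f\mathfrak f'\mathfrak r)\ge S(\mathfrak g)\,.
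\]
By strong subadditivity again, the conditional entropy $S(\mathfrak f\mathfrak g)-S(\mathfrak g)$ is subadditive over the pairs. We conclude that
\begin{equation}\label{pairs}
S_{\om'}(\L_L)\ge S(\mathfrak g)-S(\mathfrak f\mathfrak g)\ge\sum_{j:\,v_j>\tau}\big[S(g_j)-S(f_jg_j)\big]\,.
\end{equation}

In the state of the pair $f_j,g_j$, the mode $u_j$ is occupied and $w_j$ is empty with probability at least $1-\eps_j$. This state is therefore within $2\sqrt{\eps_j}$, in trace norm, of the pure state with one particle in $u_j$. In that pure state the bracket in \eqref{pairs} equals $h(p_j)$. In dimension at most four the entropy is H\"older continuous with exponent $\frac12$, by Fannes' inequality. So the bracket is at least $h(p_j)-C\eps_j^{1/4}$.

H\"older's inequality, \eqref{defect} and Proposition \ref{ideal} give
\[
\sum_{j:\,v_j>\tau}\eps_j^{1/4}\le\frac1\tau\Big(\sum_jv_j\Big)^{3/4}\Big(\sum_jv_j\eps_j\Big)^{1/4}\le\frac C\tau\,\big(\eta^{1/4}+o(1)\big)\,\ell_L\,,
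\]
where $C$ depends only on $\L$ and $\G$. We choose $\tau=\eta^{1/8}$ and use \eqref{ideal lower}.
\end{proof}

\section{Quasi-particles and their transfer to an auxiliary band}\label{sec:quasi}

For an even, translation-invariant state $\om$ we use the seminorm
\[
\|a\|_\om\coloneqq\om(a^*a+aa^*)^{1/2}\,.
\]
Let $a$ be odd and suppose that $\|a(f)\|_\om\le C\|f\|_2$ for all finitely supported $f$. Then there are bounded functions $0\le n_a\le W_a$ on $\T^d$ with
\[
\om\big(a(f)^*a(f)\big)=\int\db k\,n_a|\hat f|^2\,,\qquad\|a(f)\|_\om^2=\int\db k\,W_a|\hat f|^2\,.
\]
Inequalities between the square roots of such forms extend to all $f\in\ell^2(\Z^d)$. By letting $|\hat f|^2$ concentrate at a Lebesgue point, they become inequalities between the square roots of the densities, valid almost everywhere. In particular, $n_a^{1/2}$, $(W_a-n_a)^{1/2}$ and $W_a^{1/2}$ obey the triangle inequality in $a$.

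If $a$ is supported in $[-r,r]^d$, then $W_a$ is a trigonometric polynomial, and
\begin{equation}\label{W local}
W_a(k)=\sum_x\ee^{-\ii kx}\,\om(\{a_x,a^*\})\le2(4r+1)^d\,\|a\|^2\,.
\end{equation}
Thus the discontinuous function $n_a$ is controlled pointwise by expectations of local observables. The next two proofs rest on this fact.

We first remove the incoherent part of $c_0$ by an energy filter. This device is familiar from the construction of particle states in gapped systems \cite{Haegeman}.

\begin{lemma}\label{filter}
Assume {\rm(A1)} and {\rm(A2)}, and let $\eta>0$. There is a local $\psi\in\mathfrak A$, transforming like $c_0$ under gauge transformations, such that $W_\psi>0$ on $\Sigma$ and
\begin{equation}\label{dressed}
|n_\psi-1_\G W_\psi|\le\eta\,W_\psi
\end{equation}
almost everywhere in a neighbourhood of $\Sigma$.
\end{lemma}

\begin{proof}
By Bochner's theorem there are positive measures $\mu^\mp$ on $\T^d\times\R$ with
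\[
\om\big(c_0^*\alpha_t(c_x)\big)=\int\dd\mu^-\,\ee^{\ii kx-\ii tE}\,,\qquad\om\big(\alpha_t(c_x)c_0^*\big)=\int\dd\mu^+\,\ee^{\ii kx-\ii tE}\,.
\]
Their sum is $\db k\,\mathsf A_k(\dd E)$, and the $k$-marginal of $\mu^-$ is $n(k)\,\db k$. Since $\om$ is a ground state, $\mu^-$ is supported in $E\le0$ and $\mu^+$ in $E\ge0$.

Let $\varphi\in\mathsf C^\infty_{\rm c}(\R)$ be even, non-increasing in $|E|$, and equal to $1$ near $0$. Write $\varphi(E)=\int\dd t\,\check\varphi(t)\ee^{-\ii tE}$ and put $a\coloneqq\int\dd t\,\check\varphi(t)\alpha_t(c_0)$. Then
\[
W_a(k)=\int\mathsf A_k(\dd E)\,\varphi(E)^2\,,\qquad n_a(k)=n(k)-\int_{E<0}\mathsf A_k(\dd E)\,\big(1-\varphi(E)^2\big)\,.
\]
Both integrals are continuous in $k$. So $n_a$ has one-sided limits on $\Sigma$, and its jump is again $Z$. On $\Sigma$ we therefore have
\begin{equation}\label{two terms}
n_a^{\rm out}+(W_a-n_a^{\rm in})=W_a-Z\,,
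\end{equation}
and both terms on the left are non-negative.

Now replace $\varphi(E)$ by $\varphi(E/\eps)$ and let $\eps\downarrow0$. On $\Sigma$, the function $W_a$ decreases to $\mathsf A_k(\{0\})=Z(k)$. The convergence is uniform by Dini's theorem. Moreover, $W_a\ge\min_\Sigma Z>0$ on $\Sigma$. By \eqref{two terms} we can thus fix $\eps$ such that $a$ satisfies \eqref{dressed} near $\Sigma$ with $\eta/2$ in place of $\eta$.

It remains to localize $a$. Let $a^r$ be defined like $a$, with $\alpha^r_t$ in place of $\alpha_t$. It is local and transforms like $c_0$. As $\check\varphi$ is a Schwartz function, \eqref{LR} shows that $\|a-a^r\|$ decays faster than any power of $r$. We apply \eqref{W local} to each term of $a-a^r=\sum_{s\ge r}(a^{s+1}-a^s)$ and find that $\|W_{a-a^r}\|_\infty\to0$. By the triangle inequalities above, $\psi\coloneqq a^r$ has the required properties for large $r$.
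\end{proof}

The anticommutators of the operators $\psi_x$ are not numbers, so Proposition \ref{almost full} does not apply to them. We overcome this by a local time evolution. Let $\tilde\om$ be the state on $\tilde{\mathfrak A}$ which is the product of $\om$ and the vacuum of the species $b$.

\begin{prop}\label{transfer}
Assume {\rm(A3)}, and let $\psi$ be as in Lemma \ref{filter} with $\eta\le1$. There is a dynamics $\beta_t$ on $\tilde{\mathfrak A}$, generated by an even, translation-invariant interaction of finite range, with the following property. The momentum distribution $n'$ of the species $b$ in the state $\tilde\om\circ\beta_{\pi/2}$ satisfies $|n'-1_\G|\le16\eta$ almost everywhere in a neighbourhood of $\Sigma$.
\end{prop}

\begin{proof}
We write $W\coloneqq W_\psi$. For large $j$ we choose a real trigonometric polynomial $\chi=\chi_j$ which differs by at most $1/j$ from the continuous function
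\[
k\mapsto W(k)^{-1/2}\,\max\big(1-j\operatorname{dist}(k,\Sigma),0\big)\,,
\]
understood as zero where the second factor vanishes. The $\chi_j$ are uniformly bounded and tend to zero uniformly outside any neighbourhood of $\Sigma$. Hence $\|\chi_j\|_2\to0$. Moreover, $\chi_j^2W\to1$ uniformly on $\Sigma$.

Let $e_y\coloneqq b(\chi\delta_y)$, so that $\|e_y\|=\|\chi\|_2$. Let $\beta_t$ be the dynamics with the generator
\[
\mathcal D\coloneqq\sum_y\big[\,e_y^*\psi_y-\psi_y^*e_y\,,\,\cdot\,\big]\,,
\]
and put $\om_t\coloneqq\tilde\om\circ\beta_t$ for $0\le t\le\pi/2$. These states are even and translation invariant.

\emph{Step 1: equations of motion.} From $[xy,z]=x\{y,z\}-\{x,z\}y$ we get, for finitely supported $f$,
\[
\mathcal Db(f)=-\psi(\chi f)\,,\qquad\mathcal D\psi(f)=\sum_y\Big(\{\psi_y^*,\psi(f)\}\,e_y+\{\psi_y,\psi(f)\}\,e_y^*\Big)\,.
\]
We split each anticommutator into its expectation in $\om$ and a rest. We have $\om(\{\psi_y^*,\psi(f)\})=\langle f,W\delta_y\rangle$, and $\om(\{\psi_y,\psi(f)\})=0$ by gauge invariance. Therefore
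\begin{equation}\label{remainder}
\mathcal D\psi(f)=b(\chi Wf)+R(f)\,,\qquad R\coloneqq\sum_z\big(O^{z}e_z+\tilde O^{z}e_z^*\big)\,,
\end{equation}
where $O^z\coloneqq\{\psi_z^*,\psi\}-\om(\{\psi_z^*,\psi\})$ and $\tilde O^z\coloneqq\{\psi_z,\psi\}$. These are even local elements of $\mathfrak A$ with mean zero. They do not depend on $j$, and only finitely many of them are non-zero.

It follows that
\[
\frac{\dd}{\dd t}\,\beta_t\big(\cos(t)\,\psi(\chi f)-\sin(t)\,b(f)\big)=\cos(t)\,\beta_t\Big(b\big((\chi^2W-1)f\big)+R(\chi f)\Big)\,.
\]
We integrate over $[0,\pi/2]$. Since $\|b(g)\|_{\om_t}=\|g\|_2$, we obtain
\begin{equation}\label{Duhamel}
\big\|\beta_{\pi/2}(b(f))+\psi(\chi f)\big\|_{\tilde\om}\le\|(\chi^2W-1)f\|_2+\sup_t\|R(\chi f)\|_{\om_t}\,.
\end{equation}

\emph{Step 2: local observables hardly change.} Let $B\in\mathfrak A$ be even and local. It commutes with all $e_y$ and $e_y^*$, and with all but finitely many $\psi_y$ and $\psi_y^*$. Hence $\|\mathcal DB\|\le C_B\|\chi_j\|_2$ with $C_B$ independent of $j$, and
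\begin{equation}\label{dilute}
\sup_t|\om_t(B)-\om(B)|\to0\qquad\text{as }j\to\infty\,.
\end{equation}

\emph{Step 3: the remainder.} We claim that $W_R$, computed in the state $\om_t$, tends to zero as $j\to\infty$, uniformly in $k$ and $t$. By the triangle inequality it suffices to treat each term of $R$. For $a=Oe_z$ with $O=O^z$ we have
\[
\{a_x,a^*\}=O^*O_x\,\{e_{x+z},e_z^*\}+[O_x,O^*]\,e_{x+z}e_z^*\,,\qquad\{e_{x+z},e_z^*\}=\int\db p\,\ee^{\ii px}\chi(p)^2\,.
\]
The commutator vanishes for all but finitely many $x$. Let $\mu_t$ be the positive measure on $\T^d$ with $\om_t(O^*O_x)=\int\mu_t(\dd q)\,\ee^{\ii qx}$. Then the formula in \eqref{W local} gives
\begin{equation}\label{convolution}
W_a(k)\le\int\mu_t(\dd q)\,\chi_j(k-q)^2+C\|\chi_j\|_2^2\,,
\end{equation}
with $C$ independent of $j$.

Let $\delta>0$. As $\Sigma$ is a compact nullset, there is a strictly positive trigonometric polynomial $\theta(k)=\sum_x\theta_x\ee^{-\ii kx}$ with $\|\theta\|_2\le\delta$ which exceeds $\sup_j\|\chi_j\|_\infty^2$ near $\Sigma$. For large $j$ we have $\chi_j^2\le\theta$ everywhere. The integral in \eqref{convolution} is then at most
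\[
\sum_x|\theta_x|\,|\om_t(O^*O_x)|\,.
\]
This is a finite sum. By \eqref{dilute} it converges, uniformly in $t$, to the same sum with $\om$ in place of $\om_t$. By (A3) and the Cauchy--Schwarz inequality, the limit is at most $C\delta$.

For $a=\tilde O^ze_z^*$ the argument is the same, with $\chi_j(q-k)$ in \eqref{convolution}. As $\delta$ was arbitrary, the claim follows.

\emph{Step 4: conclusion.} We fix $j$ so large that $|\chi^2W-1|<\sqrt\eta$ on $\Sigma$, and hence near $\Sigma$. By Step 3 we may also assume that the last term in \eqref{Duhamel} is at most $\sqrt\eta\,\|f\|_2$. Then \eqref{Duhamel} gives, almost everywhere near $\Sigma$,
\[
\sqrt{n'}\le|\chi|\sqrt{n_\psi}+2\sqrt\eta\,,\qquad\sqrt{1-n'}\le|\chi|\sqrt{W-n_\psi}+2\sqrt\eta\,.
\]
We use the first inequality outside $\G$ and the second one inside. With \eqref{dressed} and $\chi^2W\le2$ we arrive at $|n'-1_\G|^{1/2}\le(\sqrt2+2)\sqrt\eta\le4\sqrt\eta$.
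\end{proof}

Finally, a local time evolution changes the entropy by at most an area term. For spin systems this is known from \cite{Bravyi07,VMV}. We include a short proof for fermions.

\begin{lemma}\label{rate}
Let $\beta_t$ be generated by an even, translation-invariant interaction of finite range. Let $\om_0$ be an even state and $\om_t\coloneqq\om_0\circ\beta_t$. Then
\[
|S_{\om_t}(\L_L)-S_{\om_0}(\L_L)|\le C|t|\,L^{d-1}\,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the generator, and let $\rho_t$ be the density matrix of $\om_t$ on $\L_L$. For $\eps>0$ put $G\coloneqq\ln(\rho_t+\eps)$. This is an even operator on $\L_L$, and
\[
\frac{\dd}{\dd t}\tr(\rho_t+\eps)\ln(\rho_t+\eps)=\om_t(\mathcal DG)\,.
\]
Interaction terms inside $\L_L$ do not contribute, since $[\rho_t,G]=0$. Terms outside $\L_L$ commute with $G$. The remaining terms are a sum of $O(L^{d-1})$ products $AB$ of uniformly bounded monomials, with $A$ supported in $\L_L$ and $B$ outside. It suffices to show that
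\begin{equation}\label{one term}
|\om_t([A,G]B)|\le2\,\|A\|\,\|B\|\,,
\end{equation}
for then we can integrate over $t$ and let $\eps\downarrow0$.

We choose an eigenbasis of $\rho_t$ of definite parity, with eigenvalues $r_i$ and matrix units $E_{il}$. Let $\Omega$ be the GNS vector of $\om_t$. The vectors $r_i^{-1/2}E_{1i}\Omega$ with $r_i>0$ are orthonormal, and $E_{1i}\Omega=0$ if $r_i=0$. Let $B_{il}$ be the matrix elements of $B$ in this orthonormal system. As $B$ commutes or anticommutes with $E_{1l}$, we have $|\om_t(E_{il}B)|=\sqrt{r_ir_l}\,|B_{il}|$.

The geometric mean does not exceed the logarithmic mean, so
\[
\sqrt{r_ir_l}\,\big|\ln(r_i+\eps)-\ln(r_l+\eps)\big|\le|r_i-r_l|\le r_i+r_l\,.
\]
Hence the left-hand side of \eqref{one term} is at most $\sum_{i,l}(r_i+r_l)|A_{il}||B_{il}|$. The Cauchy--Schwarz inequality for the rows and for the columns gives \eqref{one term}.
\end{proof}

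\section{Proof of main theorem}

We begin with part (a). The one-particle density matrix of $\om$ is the multiplier $n$. Theorem \ref{inequality} with $\mathfrak h_1=\ell^2(\L_L)$ gives
\[
S_\om(\L_L)\ge\big\|[n,1_{\L_L}]\big\|_2^2=\int\db k\int\db k'\,|n(k)-n(k')|^2\,|\Phi_L(k-k')|^2\,.
\]
We tile $\T^d$ by small cubes $U$ in general position. For a cube which meets $\Sigma$, let $z_U$ be the infimum of $|n(k)-n(k')|$ over $k\in U\cap\G$ and $k'\in U\setminus\overline\G$. We keep only these pairs, in both orders.

For $f(t)=t(1-t)$ we have $\tr f(M_Y)=\int_Y\db k\int_{Y^{\rm c}}\db k'\,|\Phi_L(k-k')|^2$ and $\mathsf I(f)=1/(4\pi^2)$. Therefore \eqref{local} becomes
\[
2\int_{U\cap\G}\db k\int_{U\setminus\G}\db k'\,|\Phi_L(k-k')|^2=\frac1{2\pi^2}\,\mathsf J(\Sigma\cap U)\,\ell_L+o(\ell_L)\,.
\]
It follows that
\[
\liminf_{L\to\infty}\frac{S_\om(\L_L)}{\ell_L}\ge\frac1{2\pi^2}\sum_Uz_U^2\,\mathsf J(\Sigma\cap U)\,.
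\]
The limits in (A1) are uniform, so the sum converges to $\mathsf J(\Sigma;Z^2)$ as the cubes shrink. This proves \eqref{main a}.

For part (b), let $\eta\in(0,1]$. We take $\psi$ from Lemma \ref{filter} and $\beta_t$ from Proposition \ref{transfer}, and put $\om'\coloneqq\tilde\om\circ\beta_{\pi/2}$. The vacuum is a pure product state, so $S_{\tilde\om}(\L_L)=S_\om(\L_L)$. By Lemma \ref{rate},
\[
S_\om(\L_L)\ge S_{\om'}(\L_L)-CL^{d-1}\,,
\]
where $C$ depends on $\eta$ but not on $L$. Proposition \ref{almost full} applies to $\om'$ and yields
\[
\liminf_{L\to\infty}\frac{S_\om(\L_L)}{\ell_L}\ge\frac1{12}\,\mathsf J(\Sigma)-\vartheta(16\eta)\,.
\]
We let $\eta\downarrow0$ and obtain \eqref{main b}. \qed

\section{Optimality of the coefficient and two open questions}\label{sec:discussion}

Let $d\ge2$, $\L=(0,1)^d$, and let $\om_0$ be the ground state of independent particles with $\eps(k)=-\cos(k_1)$. It is a product of half-filled chains and satisfies (A1)--(A3), the last one by Wick's rule. Here $\mathsf J(\Sigma)=4$. By \cite{JK}, $S_{\om_0}(\L_L)=\frac13\ell_L+o(\ell_L)$, so \eqref{main b} is an equality.

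Let $N_x\coloneqq c_x^*c_x$, let $u$ be the second unit vector, and let $\theta\in[0,\pi)$. The interaction $\sum_xN_xN_{x+u}$ generates an automorphism $\Theta$ with
\[
\Theta(c_0)=c_0\exp\big(\ii\theta(N_u+N_{-u})\big)=\ee^{\ii\theta}c_0\prod_\pm\Big(\cos(\tfrac\theta2)+\ii\sin(\tfrac\theta2)\,(2N_{\pm u}-1)\Big)\,.
\]
The state $\om_0\circ\Theta$ satisfies (A3) and is a ground state of an interacting Hamiltonian of finite range. The cubic and quintic terms of $\Theta(c_0)$ contribute a continuous function to $n$ and a measure without atoms to $\mathsf A_k$. Hence (A1) and (A2) hold with $Z=\cos^4(\theta/2)$. By Lemma \ref{rate}, \eqref{main b} remains an equality. The coefficient in part (b) is therefore optimal for every $Z\in(0,1]$.

We have not verified (A1)--(A3) for a standard model such as the Hubbard model. Also, these assumptions do not restrict gapless excitations other than the quasi-particles on $\Sigma$, and such excitations may add to the entropy. This leads to our first question. Which additional condition on the many-body spectrum makes \eqref{main b} an equality, and so completes the prediction of \cite{Swingle,DSY}?

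The second question concerns Theorem \ref{inequality}. A Slater determinant has the entropy $\sum_jh\big(\frac12+(\frac14-s_j^2)^{1/2}\big)$. Is this sum a lower bound for $S(\mathfrak h_1)$ in every even state? In other words, are Slater determinants the least entangled states with a given block $\gamma_{12}$?

\end{document}
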